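\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand\qed{\hfill$\Box$\medskip}
\newcommand\pf{\noindent{\it Proof.} }
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{\bf Global Classical Large Solutions to the 1D Full Navier-Stokes
Equations with Vacuum and Temperature-Dependent Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional flow of a viscous, heat conducting perfect gas
between insulated walls, with large initial data and vacuum. Wen and Zhu
constructed global classical solutions when the viscosity $\mu$ is constant.
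The known global regularity results for $\mu=\mu(\theta)$ need a parameter
which is small or large in terms of the data, even without vacuum. We remove
every such condition when momentum and heat diffuse at the same rate, that is,
when $\kappa=c_v\mu$. The viscosity may be any smooth positive function on
$[0,\infty)$ which decays no faster than $\theta^{-1/2}$, and no upper bound is
placed on its growth. For bounded nonnegative density and Lipschitz velocity and
temperature, we prove that there is a unique global solution. It obeys
Lipschitz bounds uniformly in time and tends to equilibrium exponentially. For
compatible $H^2\times H^3\times H^3$ data it is classical. The main tool is a
Kato inequality for the vector formed by the stress and the energy flux. The
case of unrelated $\mu(\theta)$ and $\kappa(\theta)$ is not settled here.
\end{abstract}

\tableofcontents

\section{Introduction}

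In Eulerian coordinates, the one-dimensional flow of a viscous gas which
conducts heat is governed by the full Navier-Stokes equations
\begin{equation}\label{ns}
\begin{cases}
\rho_t+(\rho u)_x=0,\quad \rho\ge0,\\
(\rho u)_t+(\rho u^2)_x+P_x=(\mu u_x)_x,\\
(\rho E)_t+(\rho uE)_x+(Pu)_x=(\mu uu_x)_x+(\kappa\theta_x)_x,
\end{cases}
\end{equation}
where $0<x<1$ and $t>0$. The unknowns are the density $\rho$, the velocity $u$
and the temperature $\theta$. We write $P$ for the pressure, $e$ for the
internal energy and $E=e+\frac12u^2$ for the total energy. Both the viscosity
$\mu$ and the heat conductivity $\kappa$ are functions of $\theta$. We prescribe
\begin{equation}\label{ibc}
(\rho,u,\theta)\big|_{t=0}=(\rho_0,u_0,\theta_0),\qquad
(u,\theta_x)\big|_{x=0,1}=0 .
\end{equation}

For constant $\mu$ the problem with large data is well understood. If
$\inf\rho_0>0$, global solutions were obtained by Kazhikhov and Shelukhin
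\cite{KS} for constant $\kappa$, and by Kawohl \cite{Kawohl} and Pan and Zhang
\cite{PZ} for variable $\kappa$. When vacuum is allowed, the local theory is due
to Cho and Kim \cite{CK}. Wen and Zhu \cite{WZ} proved the global existence and
uniqueness of classical solutions with vacuum, for $e$ of order $\theta^{1+r}$
and $\kappa$ comparable to $1+\theta^q$, $q\ge2+2r$; see \cite{WZ2} for
symmetric flows. Later Li \cite{Li} obtained global strong solutions with vacuum
for constant $\kappa$.

The viscosity of a gas depends on its temperature, and kinetic theory predicts
that $\mu$ and $\kappa$ are proportional. It is pointed out in
\cite[Remark 1.1]{WZ} that $\mu$ is taken constant for technical reasons. The
usual bound for the density comes from integrating
$\mu u_x=-\mu(\partial_t+u\partial_x)\log\rho$ along particle paths, and this
expression is no longer a total derivative when $\mu=\mu(\theta)$; see also
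\cite{JK}.

As far as we know, all global regularity results for large data and
$\mu=\mu(\theta)$ contain a parameter which is chosen after the data. Away from
vacuum, Liu, Yang, Zhao and Zou \cite{LYZZ} take the adiabatic exponent close to
$1$. For viscosities proportional to $\theta^\alpha$, Wang and Zhao
\cite{WangZhao}, Sun, Zhang and Zhao \cite{SZZ}, and Wang and Zhang
\cite{WangZhang} take $\alpha$ small, while Chen \cite{Chen} takes the far-field
temperature large. The closest result with vacuum is that of Li, Lu and Shang
\cite{LLS}. They treat $\mu\sim\theta^\alpha$, $\kappa\sim\theta^\beta$ with
$\alpha>2$, $\beta>2\alpha+4$, and prove the existence of a global strong
solution if the prescribed wall temperature is high compared with the size of
the data. Uniqueness is left open there.

Our purpose is to show that no such parameter is needed, whatever the vacuum
set, if $\kappa/\mu$ equals the specific heat.

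\medskip
\noindent{\bf Notations:}

(1) $I=[0,1]$, $Q_T=I\times[0,T]$ and $\T=\R/2\mathbb{Z}$. We extend $\rho$ and
$\theta$ to $\T$ as even functions and $u$ as an odd function. An integral in
space without limits is taken over one period.

(2) $L^p$, $W^{k,p}$ and $H^k$ refer to $I$ in this section, and to one period
afterwards unless $I$ is displayed. We abbreviate $L^p(0,T;X)$ to $L^pX$.

(3) A {\it Lipschitz solution} of (\ref{ns})-(\ref{ibc}) is a triple with
$\rho\ge0$ and $\theta\ge0$ whose extension satisfies
$\rho\in L^\infty(\T\times(0,T))$ and
$u,\theta\in L^\infty(0,T;W^{1,\infty}(\T))$ for all $T>0$, and solves (\ref{ns})
on $\T$ in the sense of distributions, with initial values
$(\rho_0,\rho_0u_0,\rho_0E_0)$ for $(\rho,\rho u,\rho E)$.

\medskip
We work under the following hypotheses.

\medskip
$(A_1)$: $\rho_0\ge0$, $\theta_0\ge0$, $m:=\int_I\rho_0>0$ and
$\int_I\rho_0E_0>0$.

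$(A_2)$: $P=R\rho\theta$ and $e=Q(\theta)$, where $R>0$,
$Q\in C^\infty[0,\infty)$, $Q(0)=0$, $Q'>0$ and $Q(\infty)=\infty$.

$(A_3)$: $\mu\in C^\infty[0,\infty)$, $\mu>0$, and
$\theta/\mu(\theta)\le C_0(1+Q(\theta))^{3/2}$ for some constant $C_0$.

$(A_4)$: $\kappa(\theta)=\mu(\theta)Q'(\theta)$.

\begin{Remark}
(i) For a polytropic gas, $Q=c_v\theta$, these hypotheses mean that
$\kappa=c_v\mu$ and $\mu\ge c(1+\theta)^{-1/2}$. The adiabatic exponent is
arbitrary, and $\mu$ need not be monotone or of polynomial growth. In particular
$\mu=(1+\theta)^\alpha$ is allowed for every $\alpha\ge-\frac12$.

(ii) $(A_4)$ is a real restriction, and we have not been able to remove it. It
fixes the ratio $\kappa/\mu$, at a value different from the one which kinetic
theory gives for a monatomic gas. We also do not include the cold pressure of
\cite{WZ}. Thus our theorems carry the conclusion of \cite[Theorem 1.1]{WZ} over
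to variable viscosity, but do not contain that theorem as a special case.

(iii) The last condition in $(A_1)$ only excludes the trivial solution
$(\rho_0,0,0)$.
\end{Remark}

\noindent{\bf Main results:}

\begin{Theorem}\label{th1}
Let $(A_1)$-$(A_4)$ hold, and let $\rho_0\in L^\infty$,
$u_0,\theta_0\in W^{1,\infty}$, $u_0(0)=u_0(1)=0$. Then (\ref{ns})-(\ref{ibc})
has a unique global Lipschitz solution. Define $\bar\theta$ by
$mQ(\bar\theta)=\int_I\rho_0E_0$. There are constants $C,c>0$ such that for a.e.
$t>0$
\begin{gather}
\|\rho(t)\|_{L^\infty}+\|(u,\theta)(t)\|_{W^{1,\infty}}\le C,
\qquad \theta(\cdot,t)\ge c\ \text{ if }t\ge1,\label{bounds}\\
\|\rho(t)-m\|_{L^2}+\|(u,\theta-\bar\theta)(t)\|_{L^\infty}\le C\exp(-ct).
\label{decay}
\end{gather}
If $\theta_*:=\min\theta_0>0$, then also
\begin{equation}\label{lower}
Q(\theta)\ge Q(\theta_*)\exp\Big(-\sqrt2\,m\sup_{0<s\le\theta_*}
\frac{Rs}{\mu(s)\sqrt{Q(s)}}\Big).
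\end{equation}
\end{Theorem}

\begin{Theorem}\label{th2}
Let $(A_1)$-$(A_4)$ hold. Suppose that $\rho_0\in H^2$,
$(\sqrt{\rho_0})_x\in L^\infty$, $u_0\in H^3\cap H^1_0$, $\theta_0\in H^3$,
$\theta_{0x}|_{x=0,1}=0$, and
\begin{equation}\label{comp}
\begin{cases}
[\mu(\theta_0)u_{0x}-R\rho_0\theta_0]_x=\sqrt{\rho_0}\,g_1,\\
[\kappa(\theta_0)\theta_{0x}]_x+\mu(\theta_0)u_{0x}^2=\sqrt{\rho_0}\,g_2,
\end{cases}
\end{equation}
where $g_1,g_2\in L^2$ and $\sqrt{\rho_0}\,g_1\in H^1_0$. Then the solution of
Theorem \ref{th1} is classical, and for every $T>0$
\begin{gather*}
\rho\in C([0,T];H^2),\quad \rho_t\in C([0,T];H^1),\quad
\sqrt\rho\in W^{1,\infty}(Q_T),\\
u,\theta\in L^\infty(0,T;H^3),\quad u_t,\theta_t\in L^2(0,T;H^1),\\
\sqrt\rho\,u_t,\ \sqrt\rho\,e_t\in L^\infty(0,T;L^2),\quad
\rho u_t,\ \rho e_t\in L^\infty(0,T;H^1).
\end{gather*}
\end{Theorem}

\begin{Remark}
This is the regularity class of \cite[Theorem 1.1]{WZ}. The vanishing of
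$\sqrt{\rho_0}\,g_1$ at $x=0,1$ is necessary for it. Indeed, in this class
$(\mu u_x-P)_x=\rho(u_t+uu_x)$ is continuous on $Q_T$ and vanishes at the walls.
Theorem \ref{th1} needs no condition like (\ref{comp}).
\end{Remark}

The bound (\ref{lower}) allows us to treat pure powers as well.

\begin{cor}\label{cor1}
Let $e=c_v\theta$, $\mu=\bar\mu\theta^\alpha$, $\kappa=c_v\mu$ and
$\theta_*>0$. Suppose that either $-\frac12\le\alpha\le\frac12$, or
$$\alpha>\tfrac12\quad\text{and}\quad
\theta_*^{\alpha-1/2}\ge\frac{\sqrt2\,4^\alpha Rm}{\bar\mu\sqrt{c_v}} .$$
Then Theorems \ref{th1} and \ref{th2} hold in the class of solutions with
$\inf\theta>0$.
\end{cor}

Even for $\alpha>\frac12$, the only quantities restricted in Corollary
\ref{cor1} are the mass and the minimum of $\theta_0$.

Let us describe the proof. Under $(A_4)$, the pair $(u,E)$ solves a system whose
viscosity matrix is scalar. A two-point maximum principle in the mass variable
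then bounds the temperature without any information on $\rho$. Next, let $V$ be
the vector formed by the stress and the energy flux. A Kato inequality for $|V|$
bounds its integral in space and its integral along each particle path. The
second bound controls the density, and the first allows another two-point
argument, which gives the Lipschitz estimate. On a vacuum interval, $(u,E)$ runs
along a straight segment. This identifies the limit of the approximate solutions
and yields uniqueness.

Several of these devices have known sources. The two-point method goes back to
Kruzhkov \cite{Kruzhkov}; see also \cite{AC}. The use of a length functional for
a system with scalar viscosity is in the spirit of Bianchini and Bressan
\cite{BB}. The linear relation between $E$ and $u$ in vacuum is an analogue of
the Crocco-Busemann relation of boundary layer theory. We use the flow map in
the presence of vacuum as in \cite{Li}, and the weighted multiplier in Lemma
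\ref{l43} is taken from \cite{WZ}.

Section 2 contains a reformulation of the system and some auxiliary lemmas. In
Section 3 we derive estimates for smooth solutions without vacuum and prove
Theorem \ref{th1}. Theorem \ref{th2} and Corollary \ref{cor1} are proved in
Section 4.

\section{Preliminaries}

Put $U=(u,E)$. We regard $e=E-\frac12u^2$, $\theta$ and $\mu$ as smooth functions
of $U$ on the convex set $\{E\ge\frac12u^2\}$, and define
$$f(U)=R\theta\,(1,u),\qquad h(U)=\frac{R\theta}{\mu},\qquad
F(U)=\frac{f(U)}{\mu}=h\,(1,u).$$
By $(A_4)$ we have $\kappa\theta_x=\mu e_x$. So the last two equations of
(\ref{ns}) become
\begin{equation}\label{euler}
(\rho U)_t+(\rho uU)_x=V_x,\qquad V=(V_1,V_2)=\mu U_x-\rho f(U).
\end{equation}
Note that $V_1=\mu u_x-P$ and
\begin{equation}\label{heatflux}
\mu e_x=V_2-uV_1 .
\end{equation}
For a smooth solution with $\rho>0$ we also use the mass coordinate
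$y=\int_0^x\rho$, which has period $M=2m$. With $v=1/\rho$ and $b=v/\mu$, the
system in the variables $(y,t)$ reads
\begin{equation}\label{mass}
v_t=u_y=\frac{V_1}{\mu}\,v+h,\qquad U_t=V_y,\qquad bV=U_y-F(U).
\end{equation}

The first lemma is the standard local theory for symmetric hyperbolic-parabolic
systems (see \cite{Kawashima}; the periodic case is the same).

\begin{Lemma}\label{local}
For smooth periodic data with $v_0>0$ and $\theta_0>0$, (\ref{mass}) has a
unique smooth periodic solution with $v,\theta>0$ on a maximal interval
$[0,T^*)$. If $T^*<\infty$, then
$\|(v,U)\|_{H^3}+\|(1/v,1/\theta)\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{Lemma}

\begin{Lemma}\label{two}
Let $A,K,p>0$. Let $w\ge0$ be continuous on $\R\times[0,T]$, $p$-periodic in $x$,
and $C^1$ in $x$ where it is positive. Suppose that $w(\cdot,0)\le K$ and
$\int_0^pw\,dx\le K$ for all $t$. Put $L=\max w$ and
$$\varphi(z)=\frac1A\log\Big(1+\frac{ALz}{2}\Big),\qquad
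\Psi(x_1,x_2,t)=\int_{x_1}^{x_2}w(x,t)\,dx-\varphi(x_2-x_1).$$
If $L$ is large in terms of $A,K,p$, then $\Psi$ has a local maximum, relative to
$\{x_1<x_2,\ 0<t\le T\}$, at a point with $x_2-x_1<p$. At this point
$k=\varphi'(x_2-x_1)$ satisfies $\frac L2\exp(-AK)\le k\le L$ and
\begin{equation}\label{touch}
w(x_1,t)=w(x_2,t)=k,\qquad w_x(x_1,t)\ge Ak^2,\qquad w_x(x_2,t)\le-Ak^2 .
\end{equation}
\end{Lemma}
\pf We have $\varphi'=\frac L2\exp(-A\varphi)$ and $\varphi''=-A(\varphi')^2$.
Define $z_1$ by $\varphi(z_1)=K$. For large $L$ we have $z_1\le p$, and
$\varphi'\ge\frac L2\exp(-AK)\ge K$ on $[0,z_1]$. Consider $\Psi$ on
$\{0\le x_2-x_1\le z_1\}$. It is nonpositive when $t=0$ and when
$x_2-x_1\in\{0,z_1\}$. It is positive for a short interval around a maximum point
of $w$. Hence it attains its maximum at a point with $t>0$ and $0<x_2-x_1<z_1$.
The first and second order conditions in $x_1$ and in $x_2$ are (\ref{touch}).
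\qed

From now on $S\subset\T$ is the support of the measure $\rho_0\,dx$. The
components of $\T\setminus S$ are called {\it gaps}.

\begin{Lemma}\label{poincare}
For each $\varepsilon>0$ there is $C_\varepsilon$ such that
$$\sup_S|Z|\le\varepsilon\|Z_x\|_{L^2}+C_\varepsilon\|\sqrt{\rho_0}Z\|_{L^2}
\qquad\text{for all } Z\in H^1(\T).$$
\end{Lemma}
\pf For $0<s<1$, the function $x\mapsto\int_{x-s}^{x+s}\rho_0$ is continuous and
positive on $S$, so it has a minimum $m_s>0$ there. For $x\in S$, compare $Z(x)$
with the $\rho_0$-weighted mean of $Z$ over $(x-s,x+s)$. This gives
$|Z(x)|\le\sqrt s\,\|Z_x\|_{L^2}+m_s^{-1/2}\|\sqrt{\rho_0}Z\|_{L^2}$. \qed

\begin{Lemma}\label{energy}
Let $Z\in L^2H^1$, $Z_0\in H^1$ and $G\in L^2H^{-1}$. If $(\rho_0Z)_t=G$ with
initial value $\rho_0Z_0$, then for a.e. $t$
$$\int\rho_0|Z(t)|^2=\int\rho_0|Z_0|^2+2\int_0^t\langle G,Z\rangle .$$
\end{Lemma}
\pf Subtracting $Z_0$, we may suppose $Z_0=0$. Extend $Z$ and $G$ by zero to
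$t<0$ and mollify in $t$. The identity holds for the mollified functions, with
the time integral starting at $-\infty$, and it passes to the limit. \qed

The last lemma describes the solution in a vacuum interval.

\begin{Lemma}\label{segment}
Let $\cK=\{\frac12u^2\le E\le K\}$ and $A,B\in\cK$. There is exactly one Lipschitz
curve $\Pi(\cdot\,;A,B):[0,1]\to\cK$ from $A$ to $B$ such that $\mu(\Pi)\Pi'$ is
constant. The constant is
\begin{equation}\label{Phi}
\Phi(A,B)=(B-A)\int_0^1\mu\big(A+s(B-A)\big)\,ds .
\end{equation}
The curve lies on the segment $[A,B]$, and
$$|\Pi(\lambda;A,B)-\Pi(\tilde\lambda;\tilde A,\tilde B)|
\le C_K\big(|A-\tilde A|+|B-\tilde B|+|B-A|\,|\lambda-\tilde\lambda|\big).$$
\end{Lemma}
\pf The derivative $\Pi'$ either vanishes or has a fixed direction. Hence
$\Pi=A+s(\lambda)(B-A)$, where $s(\lambda)$ is given by
$$\int_0^{s(\lambda)}\mu\big(A+s(B-A)\big)\,ds
=\lambda\int_0^1\mu\big(A+s(B-A)\big)\,ds .$$
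Conversely, this formula defines a curve with the required properties. Since
$\mu$ is Lipschitz and bounded below on the convex set $\cK$, $s(\lambda)$ is a
Lipschitz function of $(\lambda,A,B)$. The estimate follows. \qed

\section{Proof of Theorem \ref{th1}}

We first solve the problem for smooth positive data and then pass to the limit.
Let $\eta_\delta$ be an even nonnegative mollifier, $0<\delta<1$, and put
$$\rho_0^\delta=\eta_\delta*\rho_0+\delta,\qquad u_0^\delta=\eta_\delta*u_0,
\qquad\theta_0^\delta=\eta_\delta*\theta_0+\delta .$$

\begin{Theorem}\label{th31}
Under the hypotheses of Theorem \ref{th1}, for small $\delta$ the problem with
data $(\rho_0^\delta,u_0^\delta,\theta_0^\delta)$ has a global smooth solution
with $\rho,\theta>0$. It satisfies (\ref{bounds})-(\ref{lower}), where $m$ and
$\bar\theta$ are computed from the regularized data, and $C,c$ do not depend on
$\delta$.
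\end{Theorem}

\noindent{\bf Proof of Theorem \ref{th31}:}

Take the solution of Lemma \ref{local} on $[0,T^*)$, and omit the index $\delta$.
By uniqueness it keeps the parity of the data, so $u=0$ at $x=0,1$. The mass $M$
and the energy $\mathcal E=\int E\,dy$ are conserved, and they lie between positive
constants. In Lemmas \ref{l31}-\ref{l37}, $C$ and $c$ denote positive constants
independent of $\delta$ and of time, and all times belong to $[0,T^*)$.

\begin{Lemma}\label{l31}
We have $E\le C$. Consequently $c\le\mu\le C$, and the first two derivatives of
$\mu$ and $F$ with respect to $U$ are bounded along the solution.
\end{Lemma}
\pf By $(A_3)$ and $|u|\le\sqrt{2E}$, we have $|hu|\le A_0(1+E^2)$ for some
constant $A_0$. Fix $T<T^*$ and apply Lemma \ref{two} in the variable $y$, with
$w=E$ and $A=2A_0+1$. If $\max E$ is large, we obtain a point $(y_1,y_2,t)$ with
$k\ge1$. Then $|hu|<Ak^2$ at $y_1$ and $y_2$. Since $bV_2=E_y-hu$, (\ref{touch})
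gives $V_2(y_2,t)<0<V_2(y_1,t)$. Thus $\Psi_t=V_2(y_2,t)-V_2(y_1,t)<0$, which is
impossible at a maximum with $t>0$. \qed

\begin{Lemma}\label{l32}
If $e(\cdot,t_1)\ge e_*>0$, then for $t\ge t_1$
$$e\ge e_*\exp\Big(-M\sup_{0<e\le e_*}\frac{h}{\sqrt{2e}}\Big).$$
\end{Lemma}
\pf The function $h$ depends only on $e$ and is $O(e)$ near $0$, so the supremum
is finite. Let $A$ be any larger number. For $a\in\R$ put
$$E_a=e+\tfrac12(u-a)^2=E-au+\tfrac12a^2,\qquad W_a=V_2-aV_1 .$$
By (\ref{mass}), $(E_a)_t=(W_a)_y$ and $bW_a=(E_a)_y-h(u-a)$. Since
$\sqrt{2e}\,|u-a|\le E_a$, we have
\begin{equation}\label{Ea}
|h(u-a)|<AE_a\qquad\text{wherever }E_a\le e_* .
\end{equation}
Define $\varphi$ on $[0,M]$ by $\varphi(0)=0$ and $\varphi'(z)=e_*\exp(A(z-M))$.
Consider
$$\Psi=\int_{y_1}^{y_2}E_a\,dy-\varphi(y_2-y_1),\qquad 0\le y_2-y_1\le M,\quad
t_1\le t\le T<T^*.$$
We have $\Psi\ge0$ when $t=t_1$ and when $y_2=y_1$. The same holds when
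$y_2-y_1=M$, because $\int E_a\,dy$ is conserved. At a negative minimum we would
have
$$E_a(y_1)=E_a(y_2)=k\le e_*,\qquad (E_a)_y(y_1)\le-Ak,\qquad (E_a)_y(y_2)\ge Ak,$$
with $k=\varphi'(y_2-y_1)$. Then (\ref{Ea}) gives $\Psi_t=W_a(y_2)-W_a(y_1)>0$, a
contradiction. So $\Psi\ge0$. Letting $y_2\to y_1$ we get $E_a\ge e_*\exp(-AM)$ for
every $a$. At a given point we choose $a=u(y,t)$. \qed

Lemma \ref{l32} with $t_1=0$ proves (\ref{lower}). We now come to the main
inequality. Put
$$\cV(t)=\int b|V|\,dy=\int\frac{|V|}{\mu}\,dx,\qquad r=|V|+b|V|^2 .$$

\begin{Lemma}\label{l33}
For $\varepsilon>0$ let $N=(|V|^2+\varepsilon^2)^{1/2}$ and $\nu=V/N$. In the
variables $(y,t)$,
\begin{equation}\label{kato}
(bN)_t\le\big(N_y-\nu\cdot F'(U)V\big)_y+Cr+\varepsilon|b_t| .
\end{equation}
\end{Lemma}
\pf Differentiating the last relation of (\ref{mass}) in $t$, we get
\begin{equation}\label{Veq}
(bV)_t=V_{yy}-F'(U)V_y .
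\end{equation}
Take the scalar product with $\nu$. We have
$\nu\cdot(bV)_t=(bN)_t-\varepsilon^2b_t/N$ and $\nu\cdot V_y=N_y$. Hence
$$(bN)_t=\frac{\varepsilon^2b_t}{N}+\big(N_y-\nu\cdot F'V\big)_y
-\nu_y\cdot V_y+\nu_y\cdot F'V+\nu\cdot(F')_yV .$$
Now $N\nu_y=(\mathrm{Id}-\nu\otimes\nu)V_y$, and this symmetric matrix has its
eigenvalues in $[0,1]$. Therefore $\nu_y\cdot V_y\ge N|\nu_y|^2$. On the other hand
$$\nu_y\cdot F'V\le N|\nu_y|^2+C|V|,\qquad |(F')_y|\le C|U_y|\le C(1+b|V|).$$
These inequalities give (\ref{kato}). \qed

\begin{Lemma}\label{l34}
Let $t_1<t_2$ and $B=1+\cV(t_1)+\int_{t_1}^{t_2}\!\int\rho^2\,dxdt$. Then
\begin{gather}
\cV(t_2)+\sup_y\int_{t_1}^{t_2}|V(y,t)|\,dt\le CB,\label{bv}\\
v(y,t_2)\ge\exp(-CB)\Big(v(y,t_1)+\int_{t_1}^{t_2}h(y,t)\,dt\Big).\label{vlow}
\end{gather}
\end{Lemma}
\pf Multiplying (\ref{euler}) by $U$ gives
$$\frac{d}{dt}\int\rho|U|^2dx+c\int|U_x|^2dx\le C\int\rho^2dx .$$
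Since $dy=\rho\,dx$ and $|V|\le C(|U_x|+\rho)$, it follows that
\begin{equation}\label{rint}
\int_{t_1}^{t_2}\!\!\int r\,dydt\le C\int_{t_1}^{t_2}\!\!\int(|U_x|^2+\rho^2)\,dxdt
\le CB .
\end{equation}
Define periodic functions of $y$ by
\begin{gather*}
\Sigma=\int_{t_1}^{t_2}N\,dt,\qquad H=\Sigma_y-\int_{t_1}^{t_2}\nu\cdot F'V\,dt,\\
\omega=(bN)(t_1)+\int_{t_1}^{t_2}(Cr+\varepsilon|b_t|)\,dt .
\end{gather*}
For small $\varepsilon$, (\ref{rint}) shows that $\int(\Sigma+\omega)\,dy\le CB$. By
(\ref{kato}),
$$H_y\ge(bN)(t_2)-\omega .$$
Since $\int H_y\,dy=0$, this gives both $\cV(t_2)\le CB$ and
$\int|H_y|\,dy\le2\int\omega\,dy\le CB$. Moreover $|H-\Sigma_y|\le C\Sigma$, so
$|\int H\,dy|\le CB$. Hence $|H|\le CB$, and then $\|\Sigma\|_{W^{1,1}}\le CB$.
This proves (\ref{bv}). Solving the first equation of (\ref{mass}) as a linear
equation for $v$ and using (\ref{bv}), we get (\ref{vlow}). \qed

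Since $\theta_0$ may vanish, an initial time interval has to be treated
separately.

\begin{Lemma}\label{l35}
There is $t_0\in(0,1]$, independent of $\delta$, such that
$$\int_0^t\!\!\int\rho^2\,dxds\le1\ \text{ and }\ \rho\le C\quad\text{for }t\le t_0,
\qquad e\ge c\quad\text{for }t\ge t_0 .$$
\end{Lemma}
\pf As long as $\int_0^t\!\int\rho^2\le1$, (\ref{vlow}) with $t_1=0$ gives
$\rho\le C_1$ for a constant $C_1\ge1$. So the first two assertions hold with
$t_0=1/(2C_1^2)$.

Suppose that $T^*>t_0$, and let $t\le t_0$. Put
$$\mathcal D=\int\Big(\frac{e_x^2}{e^2}+\frac{u_x^2}{e}\Big)dx,\qquad
a(t)=C_2-\frac1M\int\rho\log e\,dx,$$
where $C_2$ is chosen by Lemma \ref{l31} so that $a\ge1$. Divide the equation
\begin{equation}\label{eeq}
\rho(e_t+ue_x)=(\mu e_x)_x+\mu u_x^2-Pu_x
\end{equation}
by $e$ and integrate. Since $P^2/e\le C$, we obtain $a'\le C-c\mathcal D$.

As $u(0,t)=0$, we have $\|u\|_{L^\infty}^2\le C\mathcal D\max_x e$. Hence
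$c\le\mathcal E\le C(1+\mathcal D)\max_x e$. The oscillation of $\log e$ is at most
$C\mathcal D^{1/2}$, and so
\begin{equation}\label{loge}
\max_x(-\log e)\le C(1+\mathcal D^{1/2}),\qquad a\le C(1+\mathcal D^{1/2}).
\end{equation}
Suppose $\mathcal D\ge K$ on $[0,t_0]$, with $K$ large. Then
$a'\le-c\mathcal D\le-cK^{1/4}a^{3/2}$, that is, $(a^{-1/2})'\ge cK^{1/4}$. Since
$0<a^{-1/2}\le1$, this forces $K\le C$. Therefore $\mathcal D(t_1)\le C$ for some
$t_1\le t_0$. By (\ref{loge}), $e(\cdot,t_1)\ge c$, and Lemma \ref{l32} completes
the proof. \qed

\begin{Lemma}\label{l36}
We have $\cV(t)\le C$ and $\rho\le C$. Moreover, with $\bar e=Q(\bar\theta)$,
\begin{equation}\label{l2decay}
\int\big(\rho u^2+\rho(e-\bar e)^2+(\rho-m)^2\big)dx\le C\exp(-ct).
\end{equation}
\end{Lemma}
\pf For $t\le t_0$ this follows from Lemmas \ref{l34} and \ref{l35}. Let
$t\ge t_0$, so that $c\le\theta\le C$. Put $D=\int(u_x^2+\theta_x^2)\,dx$, and
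introduce the usual relative entropy
$$\mathcal H=\int\rho\Big(\frac{u^2}2+\int_{\bar\theta}^{\theta}
\Big(1-\frac{\bar\theta}{s}\Big)Q'(s)\,ds\Big)dx
+R\bar\theta\int\Big(\rho\log\frac\rho m-\rho+m\Big)dx\ge0 .$$
By (\ref{ns}) and (\ref{eeq}),
\begin{equation}\label{entropy}
\mathcal H'=-\bar\theta\int\Big(\frac{\mu u_x^2}{\theta}
+\frac{\kappa\theta_x^2}{\theta^2}\Big)dx\le-cD .
\end{equation}
Also $\mathcal H(t_0)\le C$. Since $\bar e$ is the $\rho$-weighted mean of $E$ and
$u$ is bounded, we have $\|(u,\theta-\bar\theta)\|_{L^\infty}^2\le CD$.

The function $\chi=\int_0^x(\rho-m)$ is periodic and bounded, and
$\chi_t=-\rho u$. Using $P-Rm\bar\theta=R\theta(\rho-m)+Rm(\theta-\bar\theta)$, we
find
\begin{equation}\label{cross}
\frac d{dt}\int\rho u\chi\,dx=\int(P-\mu u_x)(\rho-m)\,dx-m\int\rho u^2dx
\ge c\int(\rho-m)^2dx-CD .
\end{equation}
From (\ref{entropy}) and (\ref{cross}),
\begin{equation}\label{total}
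\int_{t_0}^{T^*}\Big(D+\int(\rho-m)^2dx\Big)dt\le C .
\end{equation}
In particular the integral of $\int\rho^2dx$ over any time interval of length at
most $3$ is bounded.

If $t\le3$, Lemma \ref{l34} on $[0,t]$ gives $\cV(t)\le C$ and $v\ge c$. If $t>3$,
we use (\ref{total}) and $\cV\le C(1+D^{1/2})$ to choose $t_1\in[t-2,t-1]$ with
$\cV(t_1)\le C$. Since $h\ge c$ on $[t_1,t]$, Lemma \ref{l34} again gives
$\cV(t)\le C$ and $v\ge c$.

Now that $\rho\le C$, $\mathcal H$ is comparable to the left side of
(\ref{l2decay}). Furthermore $|\int\rho u\chi|\le C\mathcal H$ and
$\mathcal H\le C(D+\int(\rho-m)^2)$. For a small fixed $\varepsilon$, the function
$\mathcal H_1=\mathcal H-\varepsilon\int\rho u\chi$ is comparable to $\mathcal H$, and
$\mathcal H_1'\le-c\mathcal H_1$ by (\ref{entropy}) and (\ref{cross}). This proves
(\ref{l2decay}). \qed

\begin{Lemma}\label{l37}
We have $|V|+|U_x|\le C$.
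\end{Lemma}
\pf Put $w=|V|/\mu$. By (\ref{heatflux}), $|\mu_x|\le C_3w$. Choose $A$ so that
$\mu A-C_3\ge1$. Fix $T<T^*$ and suppose that $L=\max_{\T\times[0,T]}w$ is large.
Since $\int w\,dx=\cV\le C$, Lemma \ref{two} applies in the Eulerian variable $x$.
We obtain a point $(x_1,x_2,t)$ with $cL\le k\le L$. Let $y_1,y_2$ be the mass
coordinates of $x_1,x_2$ at time $t$. Near these two points $V\ne0$, and
$$|V|_y=v\,(\mu w_x+\mu_xw).$$
From (\ref{touch}) and $v\ge c$ we get
\begin{equation}\label{slopes}
|V|_y(y_1,t)\ge ck^2,\qquad |V|_y(y_2,t)\le-ck^2 .
\end{equation}

Along the two particle paths, $\Psi$ equals
$$\psi(s)=\int_{y_1}^{y_2}b|V|(y,s)\,dy-\varphi\big(x(y_2,s)-x(y_1,s)\big),$$
and $\psi(t)-\psi(t-\tau)\ge0$ for small $\tau>0$. Integrate (\ref{kato}) over
$[y_1,y_2]\times[t-\tau,t]$ and let $\varepsilon\to0$. Then divide by $\tau$ and
let $\tau\to0$. This yields
$$0\le\Big[|V|_y-\frac{V\cdot F'V}{|V|}-ku\Big]_{y_1}^{y_2}
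+C\int_{y_1}^{y_2}r\,dy .$$
The last integral is at most $CL(M+\cV)\le CL$. By (\ref{slopes}),
$0\le-cL^2+CL$. Hence $L\le C$. The bound for $U_x$ follows from (\ref{euler}) and
$\rho\le C$. \qed

It remains to show that $T^*=\infty$. Suppose not. In this paragraph constants may
depend on $\delta$ and $T^*$. By the lemmas above and $v_t=u_xv$, the quantities
$1/v$, $1/e$ and $Y=(v,U,V)$ are bounded. By (\ref{mass}), equation (\ref{Veq})
has the form
$$V_t=b^{-1}V_{yy}+\mathcal A(Y)V_y+\mathcal B(Y)$$
with smooth $\mathcal A,\mathcal B$. Let $N_k=1+\|\partial_y^kY\|_{L^2}^2$. The Moser
inequalities give
$\|\partial_y^{k-1}(\mathcal AV_y+\mathcal B)\|_{L^2}^2\le CN_k$. Apply
$\partial_y^{k-1}$ to the equation and multiply by $-\partial_y^{k+1}V$. Adding the
$H^k$ estimates for the first two equations of (\ref{mass}), we obtain
$$N_k'+c\|\partial_y^{k+1}V\|_{L^2}^2\le CN_k
+C\|[\partial_y^{k-1},b^{-1}]V_{yy}\|_{L^2}^2 .$$
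For $k=1$ the commutator vanishes, so $N_1$ is bounded and $V\in L^2H^2$. Let
$k\ge2$, and suppose that $N_{k-1}$ is bounded and $V\in L^2H^k$. The last term is
then at most
$$C\|(b^{-1})_y\|_{L^\infty}^2\|V\|_{H^k}^2+C\|V_{yy}\|_{L^\infty}^2
\le C(1+\|V\|_{H^k}^2)N_k+\frac c2\|\partial_y^{k+1}V\|_{L^2}^2 .$$
By the Gronwall inequality, $N_k$ is bounded and $V\in L^2H^{k+1}$. For $k=3$ this
contradicts Lemma \ref{local}.

Finally, (\ref{bounds}) is contained in Lemmas \ref{l31} and \ref{l35}-\ref{l37}.
Since $m\le\rho+|\rho-m|$, (\ref{l2decay}) implies that $(u,\theta-\bar\theta)$
decays exponentially in $L^2$. Interpolation with Lemma \ref{l37} gives
(\ref{decay}). This proves Theorem \ref{th31}. \qed

For uniqueness we shall use the flow map. Given a Lipschitz solution, let
$X_t=u(X,t)$, $X(\xi,0)=\xi$, and $J=X_\xi$. On bounded time intervals $J$ and $1/J$
are bounded, and the continuity equation gives $\rho(X,t)J=\rho_0$. Keeping the
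names $U,V$ for the functions of $(\xi,t)$, we have
\begin{equation}\label{lag}
J_t=u_\xi,\qquad(\rho_0U)_t=V_\xi,\qquad
V=V[J,U]:=\frac{\mu(U)U_\xi-\rho_0f(U)}{J}.
\end{equation}
In particular, for a.e. $t$, $V$ is constant on each gap.

\begin{Lemma}\label{coercive}
Let $U,\tilde U:\T\to\cK$ be Lipschitz, and let $J,\tilde J$ be bounded above and
below by positive constants. Suppose that $V=V[J,U]$ and
$\tilde V=V[\tilde J,\tilde U]$ are constant on each gap. Then $Z=U-\tilde U$ and
$j=J-\tilde J$ satisfy
$$\int(V-\tilde V)\cdot Z_\xi\ge c\|Z\|_{H^1}^2
-C\big(\|\sqrt{\rho_0}Z\|_{L^2}^2+\|j\|_{L^2}^2\big).$$
The constants depend on $U,\tilde U,J,\tilde J$ only through the assumed bounds.
\end{Lemma}
\pf We have $|V-\tilde V-\mu(U)Z_\xi/J|\le C(|Z|+|j|)$. Hence
\begin{equation}\label{garding}
\int(V-\tilde V)\cdot Z_\xi\ge c\|Z_\xi\|_{L^2}^2
-C\big(\|Z\|_{L^\infty}^2+\|j\|_{L^2}^2\big).
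\end{equation}
On a gap $(\xi_1,\xi_2)$, Lemma \ref{segment} gives
$$U(\xi)=\Pi\big(\lambda(\xi);U(\xi_1),U(\xi_2)\big),\qquad
\lambda(\xi)=\int_{\xi_1}^\xi J\Big/\int_{\xi_1}^{\xi_2}J,$$
and likewise for $\tilde U$. Here
$|\lambda-\tilde\lambda|\le C\|j\|_{L^1}/(\xi_2-\xi_1)$, while
$|U(\xi_2)-U(\xi_1)|\le C(\xi_2-\xi_1)$. So the length of the gap cancels in the
estimate of Lemma \ref{segment}, and
$$\|Z\|_{L^\infty}\le C\sup_S|Z|+C\|j\|_{L^2}.$$
Insert this in (\ref{garding}) and use Lemma \ref{poincare} with small
$\varepsilon$. \qed

\noindent{\bf Proof of Theorem \ref{th1}:}

From now on constants may depend on $T$. Let $(\rho^\delta,U^\delta)$ be given by
Theorem \ref{th31}, with flux $V^\delta$ and flow $X^\delta$. Limits are taken along
subsequences of $\delta\to0$.

\medskip
{\it Step 1. Convergence on the support of the density.} The maps $X^\delta$ are
uniformly Lipschitz in $(\xi,t)$, and $X^\delta_\xi\ge c$. So $X^\delta\to X$
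uniformly for $t\le T$, and $X(\cdot,t)$ is bi-Lipschitz. The functions
$\gamma^\delta(\xi,t)=U^\delta(X^\delta(\xi,t),t)$ are uniformly Lipschitz in $\xi$.

Let $\xi\in S$, and let $\zeta\ge0$ be a smooth function, positive at $\xi$ and
supported within distance $\varepsilon$ of $\xi$. Then
$\int\rho_0^\delta\zeta\to\int\rho_0\zeta>0$. By (\ref{lag}), the mean
$\int\rho_0^\delta\zeta\gamma^\delta/\int\rho_0^\delta\zeta$ is Lipschitz in $t$,
uniformly in $\delta$. It differs from $\gamma^\delta(\xi,t)$ by at most
$C\varepsilon$. Hence the $\gamma^\delta$ are equicontinuous on $S\times[0,T]$, and
they converge there uniformly to some $\gamma$.

Define $U$ on $S_t=X(S,t)$ by $U(X(\xi,t),t)=\gamma(\xi,t)$. Then $U^\delta\to U$
uniformly on $\{(x,t):x\in S_t,\ t\le T\}$. Let $\rho(t)\,dx$ be the image of
$\rho_0\,d\xi$ under $X(\cdot,t)$. Since $\rho_0^\delta\to\rho_0$ in $L^1$, a change
of variables shows that $\rho^\delta\beta(U^\delta)\rightharpoonup\rho\beta(U)$ for
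every continuous $\beta$. Let $\overline U$ and $\overline V$ be the weak-$*$ limits
of $U^\delta$ and $V^\delta$. We obtain
\begin{equation}\label{limit}
\rho_t+(\rho u)_x=0,\qquad(\rho U)_t+(\rho uU)_x=\overline V_x,
\end{equation}
with the required initial values. Moreover
\begin{equation}\label{onS}
\overline U=U,\qquad\overline V=\mu(U)\overline U_x-\rho f(U)
\qquad\text{a.e. on }S_t .
\end{equation}

{\it Step 2. The flux across a gap.} Fix a gap $G=(\xi_1,\xi_2)$. Put $G_t=X(G,t)$,
$A(t)=\gamma(\xi_1,t)$ and $B(t)=\gamma(\xi_2,t)$. By (\ref{limit}), $\overline V$
depends only on $t$ in $G_t$. We claim that
\begin{equation}\label{gapflux}
|G_t|\,\overline V=\Phi(A(t),B(t))\qquad\text{for a.e. }t .
\end{equation}

Let $n\in\R^2$ and $a\in\R$ be such that $n\cdot A(t)<a$ and $n\cdot B(t)<a$ on
an interval $[t_1,t_2]$. For small $\delta$, the function
$\phi=(n\cdot U^\delta-a)_+$ vanishes at the ends of $G_t^\delta=X^\delta(G,t)$.
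Multiply (\ref{euler}) by $n\phi$ and integrate over $G^\delta_t$. Since $\phi$ and
$\phi_x$ are bounded, we get
$$\int_{t_1}^{t_2}\!\!\int_{G^\delta_t}\phi_x^2\,dxdt\le C\int_G\rho_0^\delta\to0 .$$
Thus $\sup_{G^\delta_t}\phi\to0$ in $L^2(t_1,t_2)$. Apply this to all admissible
rational $n,a,t_1,t_2$ and take a diagonal subsequence. For a.e. $t$, every uniform
limit point of the curves $\gamma^\delta(\cdot,t)|_{\overline G}$ is then a Lipschitz
curve from $A(t)$ to $B(t)$ which lies on the segment $[A(t),B(t)]$.

Along any such curve, the line integral $\int\mu(U)\,dU$ equals $\Phi(A(t),B(t))$.
Line integrals are continuous under uniform convergence of uniformly Lipschitz
curves. Hence, for a.e. $t$,
$$\int_{G^\delta_t}\mu(U^\delta)U^\delta_x\,dx
=\int_G\mu(\gamma^\delta)\gamma^\delta_\xi\,d\xi\to\Phi(A(t),B(t)).$$
The left side is bounded and converges weakly in $t$ to $|G_t|\overline V$. This
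proves (\ref{gapflux}).

\medskip
{\it Step 3. Existence.} On each $G_t$ we now {\it define}
$$U(x,t)=\Pi\Big(\frac{x-X(\xi_1,t)}{|G_t|};A(t),B(t)\Big).$$
This does not affect (\ref{limit}), because $\rho=0$ there. By (\ref{gapflux}),
$\mu(U)U_x=\overline V$ on $G_t$. So $U(\cdot,t)$ is Lipschitz on $\T$, with a
constant independent of $t$. Two Lipschitz functions which agree on $S_t$ have the
same derivative a.e. on $S_t$. Hence (\ref{onS}) shows that
$\overline V=\mu(U)U_x-\rho f(U)$ a.e. on $\T$. The parity is preserved, by the
uniqueness in Lemma \ref{segment}. We have thus constructed a Lipschitz solution.

The estimates (\ref{bounds})-(\ref{lower}) pass to the limit for $\rho$, and for the
values of $U$ on $S_t$. They extend to the gaps because $U$ runs there along
segments, and balls and the sets $\{e\ge c\}$ are convex in the $U$-plane.

\medskip
{\it Step 4. Uniqueness.} Write two Lipschitz solutions with the same data in the
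form (\ref{lag}), each with its own flow. Let $Z$ and $j$ be the differences of $U$
and $J$. Since $|j_t|\le|Z_\xi|$, Lemmas \ref{energy} and \ref{coercive} give
\begin{equation}\label{stab}
\frac d{dt}\big(\|\sqrt{\rho_0}Z\|_{L^2}^2+\|j\|_{L^2}^2\big)+c\|Z\|_{H^1}^2
\le C\big(\|\sqrt{\rho_0}Z\|_{L^2}^2+\|j\|_{L^2}^2\big).
\end{equation}
Hence $Z=0$ and $j=0$. So the two flows coincide, and so do the two solutions.
\qed

\section{Proof of Theorem \ref{th2}}

We work with (\ref{lag}) on $\T\times[0,T]$. Put $U_0=(u_0,E_0)$ and
$V_0=V[1,U_0]$. By (\ref{comp}), on $I$ we have
$$V_0'=\sqrt{\rho_0}\,g,\qquad
g=\big(g_1,\ g_2+u_0g_1-R\sqrt{\rho_0}\,\theta_0u_0'\big)\in L^2 .$$
The odd components of $V_0$ and of $V_0'$ vanish at $0$ and $1$, by the boundary
conditions on $u_0$, $\theta_0$ and $\sqrt{\rho_0}\,g_1$. Therefore
$V_0\in H^2(\T)$, and $V_0$ is constant on each gap. Also
$|\rho_0'|\le C\sqrt{\rho_0}$ on $\T$.

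\begin{Lemma}\label{l41}
We have $U_t\in L^2H^1$, $\sqrt{\rho_0}\,U_t\in L^\infty L^2$ and $U(0)=U_0$.
\end{Lemma}
\pf The function $Z=U-U_0$ satisfies
$(\rho_0Z)_t=(V-V_0)_\xi+\sqrt{\rho_0}\,g$, and $|J-1|\le Ct$. Put
$z=\|\sqrt{\rho_0}Z\|_{L^2}^2+t^2$, which is bounded. By Lemmas \ref{energy} and
\ref{coercive},
$$z'+c\|Z\|_{H^1}^2\le C\sqrt z,\qquad z(0)=0 .$$
Hence, for a.e. $\tau$,
\begin{equation}\label{start}
\|\sqrt{\rho_0}(U(\tau)-U_0)\|_{L^2}^2+\|J(\tau)-1\|_{L^2}^2
+\int_0^\tau\|U-U_0\|_{H^1}^2dt\le C\tau^2 .
\end{equation}
System (\ref{lag}) is autonomous. So (\ref{stab}) applies to $(J,U)$ and its
translate in time by $\tau$. Together with (\ref{start}) it gives
$$\|\sqrt{\rho_0}(U(\cdot+\tau)-U)\|_{L^\infty L^2}
+\|U(\cdot+\tau)-U\|_{L^2H^1}\le C\tau .$$
This proves the bounds for $U_t$. In particular $U\in C([0,T];H^1)$, and
(\ref{start}) shows that $U(0)=U_0$. \qed

\begin{Lemma}\label{l42}
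We have $U\in L^\infty H^2$, $J,J_t\in L^\infty H^1$ and $J\in C([0,T];H^2(I))$.
\end{Lemma}
\pf Since $V_\xi=\rho_0U_t$, Lemma \ref{l41} gives
$V\in L^\infty H^1\cap L^2H^2$. From (\ref{lag}),
\begin{equation}\label{ode}
J_t=\frac{V_1}{\mu}J+\rho_0h,\qquad U_\xi=\frac{JV+\rho_0f}{\mu}.
\end{equation}
The coefficients of the first equation belong to $L^\infty H^1$, and $H^1$ is an
algebra. So $J,J_t\in L^\infty H^1$. The second equation then gives
$U\in L^\infty H^2$. Since $\rho_0\in H^2(I)$, the coefficients of the first equation
now belong to $L^2(0,T;H^2(I))$. This yields the last assertion. \qed

\begin{Lemma}\label{l43}
We have $\rho_0U_t\in L^\infty H^1$ and $U\in L^\infty(0,T;H^3(I))$.
\end{Lemma}
\pf Put $a=\mu/J$ and $W=a_tU_\xi-\rho_0(f/J)_t$, so that $V_t=aU_{t\xi}+W$. By Lemmas
\ref{l41} and \ref{l42},
$$a\ge c,\qquad a\in L^\infty H^1,\qquad a_t,\,W\in L^2H^1,\qquad V(0)=V_0 .$$
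Thus $Y=U_t$ solves the linear problem
\begin{equation}\label{linear}
(\rho_0Y)_t=(aY_\xi+W)_\xi,\qquad(\rho_0Y)\big|_{t=0}=V_0' .
\end{equation}
By Lemma \ref{energy}, this problem has at most one solution in $L^2H^1$.

Keep $a$ and $W$ fixed, put $\varrho=\rho_0+\delta$, and consider
$$\varrho Y^\delta_t=(aY^\delta_\xi+W)_\xi,\qquad
Y^\delta(0)=V_0'/\varrho\in H^1 .$$
This problem is uniformly parabolic, and the Galerkin method gives a solution with
$Y^\delta\in L^2H^2$ and $Y^\delta_t\in L^2L^2$. Since $|\varrho'|\le C\sqrt\varrho$,
its initial value satisfies
$$\sqrt\varrho\,|Y^\delta(0)|\le|g|,\qquad
\varrho\,|Y^\delta_\xi(0)|\le|V_0''|+C|g| .$$
Multiplying the equation by $Y^\delta$ and using Lemma \ref{poincare}, we bound
$\sqrt\varrho\,Y^\delta$ in $L^\infty L^2$ and $Y^\delta$ in $L^2H^1$, uniformly in
$\delta$. Next, as in \cite{WZ}, we multiply by $\varrho^2Y^\delta_t$:
\begin{align*}
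&\int\varrho^3|Y^\delta_t|^2+\frac12\frac d{dt}\int a\varrho^2|Y^\delta_\xi|^2\\
&\quad=\frac12\int a_t\varrho^2|Y^\delta_\xi|^2
-2\int a\varrho\varrho'\,Y^\delta_\xi\cdot Y^\delta_t
+\int\varrho^2W_\xi\cdot Y^\delta_t\\
&\quad\le\frac12\int\varrho^3|Y^\delta_t|^2
+C\|a_t\|_{L^\infty}\int a\varrho^2|Y^\delta_\xi|^2
+C\int\big(|Y^\delta_\xi|^2+|W_\xi|^2\big).
\end{align*}
By the Gronwall inequality, $\varrho Y^\delta_\xi$ is bounded in $L^\infty L^2$.
Hence $\varrho Y^\delta$ is bounded in $L^\infty H^1$. Every weak limit of $Y^\delta$
solves (\ref{linear}), and so equals $U_t$. Therefore
$V_\xi=\rho_0U_t\in L^\infty H^1$. The second equation of (\ref{ode}) and Lemma
\ref{l42} now give $U_\xi\in L^\infty(0,T;H^2(I))$. \qed

\noindent{\bf Proof of Theorem \ref{th2}:}

By Lemma \ref{l42}, $X\in C([0,T];H^3(I))$, and $X_\xi\ge c$. We have
$\rho=(\rho_0/J)\circ X^{-1}$, and the Eulerian time derivative of $U$ is
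$U_t\circ X^{-1}-uU_x$. Also $\theta$ and $e$ are smooth functions of $U$. So Lemmas
\ref{l41}-\ref{l43} give $\rho\in C([0,T];H^2(I))$, $(\sqrt\rho)_x\in L^\infty(Q_T)$,
and all the stated properties of $u$, $\theta$ and $e$.

By interpolation, $u,\theta\in C([0,T];C^2(I))$. The continuity equation then gives
$\rho_t\in C([0,T];H^1(I))$ and $(\sqrt\rho)_t\in L^\infty(Q_T)$. By (\ref{ns}),
$(\rho u)_t$ and $(\rho E)_t$ are continuous, so the equations hold pointwise.
Finally, $u$ and $V_2$ are odd and continuous on $\T$, so they vanish at $x=0,1$. By
(\ref{heatflux}), $\theta_x=0$ there. \qed

\noindent{\bf Proof of Corollary \ref{cor1}:}

Let $0<\theta_1<\theta_*$. Take a smooth function $0\le\zeta\le1$ with $\zeta=0$ on
$[0,\frac34\theta_1]$ and $\zeta=1$ on $[\theta_1,\infty)$. Theorems \ref{th1} and
\ref{th2} apply to
$$\tilde\mu=\zeta\mu+(1-\zeta)\mu(\theta_*),\qquad\tilde\kappa=c_v\tilde\mu .$$
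For existence it suffices to choose $\theta_1$ so that the resulting solution
satisfies $\theta\ge\theta_1$.

If $\alpha\le\frac12$, then $\tilde\mu(s)\ge\mu(\theta_*)(s/\theta_*)^{1/2}$ on
$(0,\theta_*]$. So (\ref{lower}) gives a positive lower bound for $\theta$ which does
not depend on $\theta_1$, and we take $\theta_1$ below it.

If $\alpha>\frac12$, take $\theta_1=\theta_*/3$. Then
$\tilde\mu\ge4^{-\alpha}\mu(\theta_*)$. By (\ref{lower}) and the hypothesis,
$\theta\ge\theta_*\exp(-1)>\theta_1$.

Two solutions with $\inf\theta>0$ solve the same modified problem once $\theta_1$ is
small enough. Hence they coincide. \qed

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{AC} B. Andrews, J. Clutterbuck, Lipschitz bounds for solutions of
quasilinear parabolic equations in one space variable, J. Differential Equations
246 (2009), 4268--4283.

\bibitem{BB} S. Bianchini, A. Bressan, Vanishing viscosity solutions of nonlinear
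hyperbolic systems, Ann. of Math. 161 (2005), 223--342.

\bibitem{Chen} H. Chen, Global strong solution to one-dimensional full compressible
Navier-Stokes equations with temperature-dependent transport coefficients,
arXiv:2612.30955.

\bibitem{CK} Y. Cho, H. Kim, Existence results for viscous polytropic fluids with
vacuum, J. Differential Equations 228 (2006), 377--411.

\bibitem{JK} H. K. Jenssen, T. K. Karper, One-dimensional compressible flow with
temperature dependent transport coefficients, SIAM J. Math. Anal. 42 (2010),
904--930.

\bibitem{Kawashima} S. Kawashima, Systems of a hyperbolic-parabolic composite type,
with applications to the equations of magnetohydrodynamics, Doctoral thesis, Kyoto
University, 1983.

\bibitem{Kawohl} B. Kawohl, Global existence of large solutions to initial boundary
value problems for a viscous, heat-conducting, one-dimensional real gas,
J. Differential Equations 58 (1985), 76--103.

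\bibitem{KS} A. V. Kazhikhov, V. V. Shelukhin, Unique global solution with respect
to time of initial-boundary value problems for one-dimensional equations of a
viscous gas, J. Appl. Math. Mech. 41 (1977), 273--282.

\bibitem{Kruzhkov} S. N. Kruzhkov, Nonlinear parabolic equations with two
independent variables, Trudy Moskov. Mat. Obshch. 16 (1967), 329--346.

\bibitem{Li} J. Li, Global well-posedness of the one-dimensional compressible
Navier-Stokes equations with constant heat conductivity and nonnegative density,
SIAM J. Math. Anal. 51 (2019), 3666--3693.

\bibitem{LLS} Y. Li, P. Lu, Z. Shang, Global strong solutions to the 1D full
compressible Navier-Stokes equations with temperature-dependent coefficients and
vacuum, arXiv:2610.04894.

\bibitem{LYZZ} H. Liu, T. Yang, H. Zhao, Q. Zou, One-dimensional compressible
Navier-Stokes equations with temperature dependent transport coefficients and large
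data, SIAM J. Math. Anal. 46 (2014), 2185--2228.

\bibitem{PZ} R. Pan, W. Zhang, Compressible Navier-Stokes equations with temperature
dependent heat conductivity, Commun. Math. Sci. 13 (2015), 401--425.

\bibitem{SZZ} Y. Sun, J. Zhang, X. Zhao, Nonlinearly exponential stability for the
compressible Navier-Stokes equations with temperature-dependent transport
coefficients, J. Differential Equations 286 (2021), 676--709.

\bibitem{WangZhang} H. Wang, R. Zhang, Initial and initial boundary value problems
for the Navier-Stokes equations with temperature-dependent transport coefficients
and large data, arXiv:2609.24435.

\bibitem{WangZhao} T. Wang, H. Zhao, One-dimensional compressible heat-conducting
gas with temperature-dependent viscosity, Math. Models Methods Appl. Sci. 26 (2016),
2237--2275.

\bibitem{WZ} H. Wen, C. Zhu, Global classical large solutions to Navier-Stokes
equations for viscous compressible and heat conducting fluids with vacuum, SIAM J.
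Math. Anal. 45 (2013), 431--468; arXiv:1103.1421.

\bibitem{WZ2} H. Wen, C. Zhu, Global symmetric classical and strong solutions of the
full compressible Navier-Stokes equations with vacuum and large initial data,
arXiv:1109.5328.

\end{thebibliography}

\end{document}
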